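\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cH}{{\cal H}_{2,2}}

\begin{document}

\begin{center}
{\Large \bf Stable Noncommutative Scalar Multisolitons\\[4pt] without Rotational Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract.} We prove that scalar field theory in the Moyal plane can have
stable solitons which are not rotationally invariant about any point. For a
fixed polynomial potential with two minima they exist at all sufficiently large
$\theta$. They are local minima of the energy and describe $n$ overlapping
solitons near the vertices of a regular polygon. This disproves the conjecture
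that all multisolitons at finite $\theta$, or at least all stable ones, are
rotationally invariant.

\section{Introduction}

Scalar solitons in the Moyal plane were discovered in \cite{gms} at infinite
noncommutativity parameter $\theta$, where they are multiples of projections.
Rotationally invariant solitons at large finite $\theta$ were constructed in
\cite{djn1,djn2}, and their stability was determined in \cite{djn2}. In
\cite{ghs,hlru} the leading potential on the moduli space of $n$ solitons was
computed. It is attractive for $n=2$, and its global minimum is attained when
all the solitons coincide. This led to the conjecture that every multisoliton at
finite $\theta$ is rotationally invariant about some point. In its support,
Durhuus and Jonsson \cite{dj} proved that at large $\theta$ no smooth family of
solutions joins coincident solitons to infinitely separated ones. Further
evidence, in particular for stable solutions, was obtained on the fuzzy sphere
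in \cite{ajt}.

The theorem of \cite{dj} excludes interpolating families, but it leaves room for
isolated equilibria. In this paper we show that such equilibria exist and can be
stable, so the conjecture fails even for stable solitons.

We consider the energy functional
\begin{equation}
S(\vp)=K(\vp)+\theta\Tr V(\vp),\qquad K(\vp)=\|[a,\vp]\|_2^2 .
\end{equation}
Here $a$ is the lowering operator of the harmonic oscillator and $\|\cdot\|_2$
is the Hilbert--Schmidt norm. The domain of $S$ is the space $\cH$ of
self-adjoint operators with $\|\vp\|_2^2+K(\vp)<\infty$. A soliton is a nonzero
critical point of $S$. It is stable if the second variation is nonnegative
\cite{djn2}, so local minima are stable solitons. The energy is invariant under
the group $\cG$ of translations and rotations of the plane. An operator is
rotationally invariant about $\zeta$ if it commutes with $(a-\zeta)^*(a-\zeta)$.

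We call a polynomial $V$ {\em admissible} if it satisfies the hypotheses of
\cite{dj}: it has a second order zero at $0$, it is positive elsewhere, and it
has exactly one further local minimum, at a point $s>0$.

For distinct $z_1,\dots,z_n\in\mathbb C$ let $P(z)$ be the projection onto the
span of the coherent states $e^{z_ja^*}|0\rangle$. Let $P_*=P(z_*)$, where $z_*$
is the regular polygon
\begin{equation}
z_j=\rho\, e^{2\pi ij/n},\qquad \rho^{2n}=q\,n!,\qquad q=\frac{4(n+1)}{n-4}.
\end{equation}
For large $n$ the range of $P_*$ is approximately spanned by
$|1\rangle,\dots,|n-1\rangle$ and $|0\rangle+2|n\rangle$.

\medskip\noindent
{\bf Theorem 1.} {\it Let $n$ be a sufficiently large odd integer and let
$r_0>0$. There are numbers $1<s_1<\dots<s_5<s$ and $\theta_0,\ve_0>0$ with the
following properties. The potentials defined by
\begin{equation}\label{pot}
V_\ve(0)=0,\qquad
V_\ve'(x)=x\Big(x-\frac34\Big)(x-s)\Big(\ve+\prod_{i=1}^5(x-s_i)^2\Big),
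\qquad 0\le\ve\le1,
\end{equation}
are admissible. If $\theta\ge\theta_0$ and $\ve\theta\le\ve_0$, then $S$ with
$V=V_\ve$ has a local minimum $\vp\in\cH$ which satisfies $\|\vp-P_*\|_2<r_0$
and is not rotationally invariant about any point.}
\medskip

For the single potential $V_0$ this gives stable solitons without rotational
symmetry at every $\theta\geq\theta_0$. In \cite{djn2,ajt} it is assumed in
addition that $V'$ has only three real zeros. This holds for $\ve>0$, and the
theorem then applies on the interval $[\theta_0,\ve_0/\ve]$, which can be made
arbitrarily long.

In Section 2 we introduce a weighted sum $\Psi$ of eigenvalues on the moduli
space and compute its second variation. In Section 3 we show that the polygon is
a local minimum of $\Psi$. In Section 4 we choose the potential so that $\Psi$
governs the energy, and we prove the theorem. The standard facts from matrix
analysis that we use can be found in \cite{bhatia}.

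\section{The moduli space}

For a projection $P\in\cH$ of rank $n$ put
\[
A=PaP,\qquad B=Pa(1-P),\qquad F=(1-P)aP .
\]
We recall some observations from \cite{ghs}. The relation $[a,a^*]=1$ gives
$\|B\|_2^2-\|F\|_2^2=n$, and therefore
\begin{equation}\label{bps}
K(P)=n+2\|F\|_2^2 .
\end{equation}
If $F=0$ and $A$ has distinct eigenvalues $z_j$, then $P=P(z)$. On the range of
$P(z)$ we have the nonnegative matrix
\[
M=BB^*=1+[A^*,A],\qquad \Tr M=n .
\]
The potential found in \cite{ghs} is proportional to $-\Tr M^2$. We shall use a
different function of $M$.

The range of $P_*$ has an orthonormal basis $e_k$, $k\in\mathbb Z_n$, with $e_k$
proportional to $\sum_{m\equiv k}\rho^m(m!)^{-1/2}|m\rangle$. In this basis
\[
Ae_k=\sqrt{w_k}\,e_{k-1},\qquad Me_k=M_ke_k,\qquad M_k=1+w_k-w_{k+1},
\]
where $w_k=\langle e_k,a^*ae_k\rangle$. The probabilities of $|m+n\rangle$ and
$|m\rangle$ in $e_m$ have the ratio $q_m=q/\binom{n+m}{m}$. Define
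\[
\pi_k=\frac{q_k}{1+q_k}\ \ (k\ge0),\qquad \pi_k=1\ \ (k<0),\qquad
v_k=n\pi_k,\qquad R_k=v_k(n-v_k).
\]
Since $q_m\le n^{O(1)}(27/4)^{-n/2}$ for $m\ge n/2-8$, we have
\begin{equation}\label{approx}
w_k=k+v_k+O(2.5^{-n}),\qquad M_k=v_k-v_{k+1}+O(2.5^{-n})
\end{equation}
for $|k|\le n/2+6$. The choice of $q$ gives $v_0=4(n+1)/5$ and $v_1=4$, and
$v_k\sim4\,k!\,n^{1-k}$ for fixed $k\ge1$. Up to the error in (\ref{approx}),
\[
M_{-1}=u:=\frac{n-4}{5},\qquad M_0=4u .
\]
Hence the five largest eigenvalues of $M$ are $M_0>M_{-1}>M_1>M_2>M_3$. The last
of these is of order $n^{-2}$, and all the others are $O(n^{-3})$.

For $z$ near $z_*$ let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $M$, and set
\begin{equation}\label{psi}
\Psi(z)=\kappa_0\mu_2+\sum_{J=1}^4\kappa_J\sum_{i\ge J+2}\mu_i,\qquad
\kappa_J=\frac{\sigma_J}{R_J},\qquad
(\sigma_1,\dots,\sigma_4)=(2,1,1,4).
\end{equation}
We note that $\sum\sigma_J=8$, $\sum J\sigma_J=23$ and
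$\kappa_J\sim\sigma_Jn^{J-2}/(4\,J!)$. The number $\kappa_0$ is fixed below and
is of order $n^{-2}$. Thus $\Psi=\sum_i\gamma_i\mu_i$ with
\begin{equation}\label{gamma}
0=\gamma_1<\gamma_2<\dots<\gamma_6=\gamma_7=\dots=\gamma_n .
\end{equation}
The function $\Psi$ is smooth near $z_*$ and $\cG$-invariant. We denote by $c_k$
the weight $\gamma_i$ that multiplies $M_k$ at $z_*$, and by $c$ the diagonal
matrix with these entries.

\medskip\noindent
{\bf Proposition 2.} {\it Let $n$ be odd and sufficiently large. Then
$\Psi(z)\ge\Psi(z_*)$ for $z$ near $z_*$, with equality only on the orbit
$\cG z_*$.}
\medskip

To compute the derivatives of $\Psi$ we use the vector fields
$L_l=\sum_jz_j^{l+1}\partial/\partial z_j$ with $|l|<n/2$. They form a basis at
$z_*$. Suppose that the points move according to $\dot z_j=f(z_j)$, where $f$ is
a Laurent polynomial. The coherent states then move by $a^*f(A)$, so
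$\dot PP=B^*f(A)$. Identify $\mathbb C^n$ with the range of $P$ by isometries
$U$ satisfying $\dot U=\dot PU$. The ranges of $aU$ and $\dot U$ are orthogonal,
so the derivative of $U^*aU$ is $U^*BB^*f(A)U$. Hence $L_l$ acts on unitarily
invariant functions of $A$ as the derivation
\begin{equation}
L_lA=MA^{l+1},\qquad L_lA^*=0 .
\end{equation}

From now on $k=j+l$ in all sums over $j$ or $k$. Put
\[
\Pi_j=\big((A^l)_{jk}\big)^2,\qquad D_j=w_jM_{j-1}-w_{k+1}M_j .
\]
Thus $\Pi_j=w_{j+1}\cdots w_k$ for $l\ge0$ and $\Pi_j=(w_{k+1}\cdots w_j)^{-1}$
for $l<0$. At $z_*$ the only nonzero entries of $L_lM=[A^*,MA^{l+1}]$ are
$(L_lM)_{jk}=\sqrt{\Pi_j}D_j$. It follows that $L_l\Psi=0$ for $l\ne0$ and
\begin{equation}\label{crit}
L_0\Psi=\sum_j(c_{j+1}-c_j)w_{j+1}M_j .
\end{equation}
We choose $\kappa_0$ so that this vanishes. Then $z_*$ is a critical point of
$\Psi$. By (\ref{approx}) and the last identity in (\ref{ids}) below,
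$\kappa_0=8/R_0+O(2.4^{-n})$.

Let $[c]_{jk}=(c_j-c_k)/(M_j-M_k)$, interpreted as $0$ if $c_j=c_k$. For two
derivations $L,L'$, second order perturbation theory gives
\[
L'L\Psi=\Tr(c\,L'LM)+\sum_{i,j}[c]_{ji}(LM)_{ji}(L'M)_{ij}.
\]
We apply this with
\begin{align*}
\bar L_lL_lM&=[(MA^{l+1})^*,MA^{l+1}]+[A^*,(\bar L_lM)A^{l+1}],\\
L_{-l}L_lM&=\Big[A^*,(L_{-l}M)A^{l+1}+M\sum_{i=0}^lA^iMA^{1-i}\Big]\qquad(l>0).
\end{align*}
For $\cL_l=\bar L_lL_l\Psi$ and $\cS_l=L_{-l}L_l\Psi$ we obtain
\begin{align}
\cL_l&=\sum_j\Pi_j\big\{(c_{k+1}-c_j)w_{k+1}M_j^2+(c_{k+1}-c_k)w_{k+1}D_j
+[c]_{jk}D_j^2\big\},\label{L}\\
\cS_l&=\sum_j\Big\{(c_{j+1}-c_j)w_{j+1}\Big(D'_j+M_j\sum_{i=j}^kM_i\Big)
+[c]_{jk}D_jD'_k\Big\},\label{S}
\end{align}
where a prime means that $l$ is replaced by $-l$.

All other second derivatives vanish by the $\mathbb Z_n$ symmetry of the polygon,
since $n$ is odd. Rotation invariance gives $L_0L_0\Psi=\cL_0$. Translation
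invariance gives $\cL_{-1}=\cS_1=0$. Half the Hessian of $\Psi$ in the direction
$\dot z_j=\sum_l\alpha_lz_j^{l+1}$ is therefore
\begin{equation}\label{hess}
2\cL_0({\rm Re}\,\alpha_0)^2+\cL_1|\alpha_1|^2+\sum_{2\le l<n/2}
\big(\cL_l|\alpha_l|^2+\cL_{-l}|\alpha_{-l}|^2
+2\cS_l\,{\rm Re}\,\alpha_l\alpha_{-l}\big).
\end{equation}

\section{Stability of the polygon}

In this section $C$ denotes positive constants independent of $n$ and $l$.

\medskip\noindent
{\bf Lemma 3.} {\it As $n\to\infty$ we have $\cL_0\to\infty$, $\cL_1\to10/3$, and
\[
\begin{array}{c|cccc}
l&2&3&4&5\\ \hline
\lim\cL_l/n&92&918&7872&70200\\
\lim n^3\cL_{-l}&424&9/2&2&25/24\\
\lim n\cS_l&124&54&80&100
\end{array}
\]
For large $n$ and $6\le l<n/2$,
\begin{equation}\label{large}
\cL_l\ge n\,l!,\qquad \cL_{-l}\ge\frac{n^3l^2}{C}\,\frac{(n-l)!}{n!},\qquad
|\cS_l|\le Cn^4l\binom nl^{-1}.
\end{equation}}

\noindent
{\bf Proof of Proposition 2.} For $l=2,3,4,5$ the table gives
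$\cL_l\cL_{-l}>\cS_l^2$ for large $n$, since
\[
39008>15376,\qquad 4131>2916,\qquad 15744>6400,\qquad 73125>10000 .
\]
For $l\ge6$ we have $\cS_l^2/(\cL_l\cL_{-l})\le Cn^4/\binom nl=O(n^{-2})$. The
form (\ref{hess}) is therefore nonnegative, and it vanishes only in the
directions $\alpha_{-1}$ and ${\rm Im}\,\alpha_0$. These are the directions
tangent to $\cG z_*$. Hence $z_*$ is a nondegenerate minimum on a slice
transverse to the orbit, and the proposition follows. \hfill$\Box$

\medskip\noindent
{\bf Proof of Lemma 3.} We first remove the error terms in (\ref{approx}). Only
terms with $j$ or $k$ in $[-2,3]$ contribute to (\ref{L}) and (\ref{S}). In these
terms $[c]_{jk}$ is polynomially bounded, and $\Pi_j$ is a product of factors
$w_i\ge1$ or of their inverses. For $l>0$, the values of $\Pi_j$ occurring in
$\cL_l$ are at most $n^{O(1)}2^n\,l!$. Those occurring in $\cL_{-l}$ are at most
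$n^{O(1)}2^n(n-l)!/n!$. If we replace $w_k$, $M_k$ and $\kappa_0$ by $k+v_k$,
$v_k-v_{k+1}$ and $8/R_0$, we thus change $\cL_l$, $\cL_{-l}$ and $\cS_l$ by
\[
O(0.9^n)\,l!,\qquad O(0.9^n)\,(n-l)!/n!,\qquad O(2^{-n}),
\]
respectively. These errors do not affect the lemma, and we use the simplified
values from now on. The indices then run over $\mathbb Z$, and $M_j=0$ for $j<-1$.

Put $W_i=n+i+1-v_i$. From $q_{i+1}/q_i=(i+1)/(n+i+1)$ we get
\begin{equation}\label{ids}
\begin{gathered}
W_iv_{i+1}=(i+1)v_i,\qquad W_iw_{i+1}=(i+1)(n+i+1),\\
W_i(1-\pi_{i+1})=(n+i+1)(1-\pi_i),\qquad M_iW_i=M_{i-1}w_i=R_i
\end{gathered}
\end{equation}
for $i\ge-1$. We shall also use the elementary identity
\begin{equation}\label{sq}
R_i+(y-v_i)^2=(1-\pi_i)\big(y^2+q_i(n-y)^2\big),\qquad i\ge0 .
\end{equation}
By (\ref{ids}), $D_j=M_jd_j$ with
\[
d_j=W_j-w_{k+1}=n-l-v_j-v_{k+1}.
\]
With $T_j=\Pi_jR_j$ we have $\Pi_jM_jw_{k+1}=T_{j+1}$,
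$\Pi_jM_jd_j=T_j-T_{j+1}$ and $T_{-1}=0$. Eq.\ (\ref{L}) becomes
\begin{equation}\label{L2}
\cL_l=\sum_{j\ge-1}\big\{(c_{k+1}-c_j)T_{j+1}M_j+(c_{k+1}-c_k)T_{j+1}d_j
+[c]_{jk}\Pi_jM_j^2d_j^2\big\}.
\end{equation}
For $l=0$ this is $\sum_i(c_i-c_{i-1})R_i(n-2v_i)=16v_0+O(1)$, which proves the
claim about $\cL_0$.

Our formulas are linear in $c$, so we write
$\cL_l=\sum_{J=0}^4\kappa_J\cL_l^{(J)}$, and likewise for $\cS_l$. For $J=0$ the
sequence $c$ is the indicator function of $\{-1\}$. For $J\ge1$ it is the
indicator function of the complement of $\{-1,\dots,J-1\}$. Below, $J$ stands
for one of $1,\dots,4$, and $J=0$ is always written out.

\medskip\noindent
{\it The coefficients $\cL_l$, $l\ge1$.} Only $j\le J-1$ contributes to
$\cL_l^{(J)}$. Since $d_{j+1}=d_j+M_j+M_{k+1}$, the summand in (\ref{L2}) equals
\[
c_{k+1}T_{j+1}(d_{j+1}-M_{k+1})-c_kT_jd_j-c_k\frac{\Pi_jM_jM_kd_j^2}{M_j-M_k}.
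\]
The sum partly telescopes, and we find
\begin{align}
\cL_l^{(J)}&=T_Jd_J-\sum_{k=J}^{J+l}T_jM_k
-\sum_{k=J}^{J+l-1}\frac{\Pi_jM_jM_kd_j^2}{M_j-M_k},\label{plus}\\
\cL_l^{(0)}&=T_0\,u\Big(\frac{w_l}{u-M_{l-1}}-1\Big).\label{plus0}
\end{align}
Terms with $j<-1$ vanish. For $j\ge0$, (\ref{ids}) and (\ref{sq}) give
\begin{equation}\label{comb}
\begin{gathered}
\Pi_j=\frac{k!}{j!}\,\frac{1-\pi_k}{1-\pi_j},\\
T_j+\Pi_jd_j^2=\frac{k!}{j!}(1-\pi_k)
\big((n-l-v_{k+1})^2+q_j(l+v_{k+1})^2\big).
\end{gathered}
\end{equation}

For $l=1$ we obtain, using $M_J/M_{J-1}=w_J/W_J$,
\[
\frac{\cL_1^{(J)}}{M_J}=W_Jw_{J+1}(d_J-M_{J+1})-(T_{J-1}+\Pi_{J-1}d_{J-1}^2)
-\frac{w_J^2d_{J-1}^2}{W_J-w_J}.
\]
Up to $O(1)$ the three terms are $(J+1)(n^2+Jn-nv_J)$, $J(n^2-2n-nv_J)$ and
$J^2n$. Hence $\cL_1^{(J)}=R_J(n+2J-1+O(n^{-1}))$. From (\ref{plus0}),
$\cL_1^{(0)}=-R_0(n+13/3)$. The terms of order $n$ cancel, and
\[
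\cL_1\to\sum_J\sigma_J(2J-16/3)=10/3 .
\]

For $l\ge2$ we have, uniformly in $l$,
\[
T_Jd_J=R_J\frac{(J+l)!}{J!}(n-l)\big(1+O(n^{-1})\big).
\]
Each subtracted term in (\ref{plus}) is at most $Cn^2v_k(J+l)!/J!$, and a term
with $j=-1$ is at most $Cnv_k(l+1)!$. All of them are thus of relative order
$n^{-1}$, except the two with $k=J$ when $l\le J$. By (\ref{comb}) the sum of
these two is asymptotic to $R_Jn\,J!/(J-l)!$. Moreover
$\cL_l^{(0)}\ge-R_0n\,l!$, with asymptotic equality for fixed $l$. For fixed $l$
we conclude that
\[
\frac{\cL_l}{n}\to\sum_J\sigma_J\Big(\frac{(J+l)!}{J!}-l!-\frac{J!}{(J-l)!}\Big),
\]
where the last fraction is $0$ for $l>J$. This is the first row of the table.
For $l\ge6$ we have $(J+l)!/J!\ge7\,l!$ and $n-l\ge n/2$, which gives the first
bound in (\ref{large}).

\medskip\noindent
{\it The coefficients $\cL_{-\ell}$, $\ell\ge2$.} Now $k=j-\ell$. Put
$t_i=(n+i-\ell)!/(n+i)!$, so that $t_i/t_{i-1}=1-\ell/(n+i)$. Then
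\begin{equation}\label{T}
T_i=n^2t_i\,\pi_{i-\ell}(1-\pi_i),\qquad i\ge0,
\end{equation}
as one checks at $i=0$ and then by means of $T_{j+1}/T_j=w_{k+1}/W_j$. For
$k\ge-1$ define
\[
X_j=\frac{\Pi_jM_j}{M_k}=\frac1{W_{k+1}\cdots W_j}
=t_{j+1}\frac{1-\pi_{j+1}}{1-\pi_{k+1}},\qquad
Y_j=M_jX_jd_j^2\frac{M_k}{M_k-M_j}.
\]
We have $T_{j+1}=X_jR_{k+1}$, so by (\ref{sq})
\begin{equation}\label{G}
T_{j+1}+X_jd_j^2=t_{j+1}(1-\pi_{j+1})
\big((n+\ell-v_j)^2+q_{k+1}(\ell-v_j)^2\big).
\end{equation}
For $k<-1$ we have $M_k=0$ and $d_j=\ell-v_j$. The summand of
$\cL^{(J)}_{-\ell}$ is then
\[
(1-c_j)\big\{T_{j+1}(\ell-v_{j+1})-T_j(\ell-v_j)\big\}
-(1-c_{k+1})T_{j+1}(\ell-v_{j+1}).
\]
These terms add up to $E=T_J(\ell-v_J)-T_{\ell-1}(\ell-v_{\ell-1})$ if
$J\le\ell-2$, and to $E=0$ otherwise. With $j_0=\max(J,\ell-1)$ we obtain
\begin{align}
\cL_{-\ell}^{(J)}&=E+T_{J+\ell}d_{J+\ell-1}
-\sum_{j=j_0}^{J+\ell-2}T_{j+1}M_j-\sum_{j=j_0}^{J+\ell-1}Y_j,\label{minus}\\
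\cL_{-\ell}^{(0)}&=T_0(v_0-\ell)+T_{\ell-1}(\ell-v_{\ell-1})
-T_\ell d_{\ell-1}+Y_{\ell-1}.\label{minus0}
\end{align}

Let first $\ell=2$ and put $x=1/n$. For $J\ge2$ the terms in (\ref{minus}) are,
up to $O(x^3v_J)$,
\begin{align*}
T_{J+2}d_{J+1}&=v_J\frac{1+2x-\pi_J}{(1+(J+1)x)(1+(J+2)x)},\\
T_{J+1}M_J+Y_J&=v_J\Big\{\frac{(1+2x-\pi_J)^2}{(1+Jx)(1+(J+1)x)^2}
+J(J-1)x^2+\pi_J\Big\},\\
Y_{J+1}&=v_J(J+1)x\,\big(1-(4J+2)x\big).
\end{align*}
In the second line we used (\ref{G}) and
$M_J/M_{J-2}=J(J-1)x^2+\pi_J+O(x^3)$. It follows that
\[
\cL_{-2}^{(J)}=R_J\big(-4x^2+(16J+4)x^3+O(x^4)\big),\qquad J\ge2 .
\]
For the two remaining cases we use
\begin{gather*}
T_0=\frac{u}{n-1},\qquad T_1=\frac{n-4}{n+1},\qquad
T_2=\frac45\,\frac{n-4}{n-2},\qquad M_1=4\,\frac{n-4}{n-2},\\
d_1=\frac{n-14}5,\qquad Y_1=\frac45\,\frac{(n-4)(n-14)^2}{(n+1)(n-2)(n-22)} .
\end{gather*}
Up to $O(x^3)$ the terms of $\cL_{-2}^{(1)}$ are
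\begin{gather*}
T_3d_2=4-28x+84x^2,\qquad T_2M_1=\tfrac{16}5(1-4x-4x^2),\\
Y_1=\tfrac45(1-9x+81x^2),\qquad Y_2=8x-48x^2 .
\end{gather*}
Hence $\cL_{-2}^{(1)}=-16x+80x^2+O(x^3)=R_1(-4x^2+4x^3+O(x^4))$. Similarly,
up to $O(x^2)$,
\[
25\,\cL_{-2}^{(0)}=(4n-18+6x)-(50-250x)-(4n-64+96x)+(20-180x)=16-20x ,
\]
so $\cL_{-2}^{(0)}=R_0(4x^2+7x^3+O(x^4))$. The terms of order $x^2$ cancel in
$\cL_{-2}$, and
\[
n^3\cL_{-2}\to8\cdot7+2\cdot4+36+52+4\cdot68=424 .
\]

Next let $\ell\ge3$ and $J\ge\ell-1$, so that $E=0$. We evaluate the terms with
$j=J$ and $j=J+1$ in (\ref{minus}) by (\ref{G}) and find
\begin{align}
\frac{\cL_{-\ell}^{(J)}}{R_J}&=t_{J+\ell}(n+\ell)-t_{J+1}\frac{(n+\ell)^2}{n+J+1}
-\frac{J+1}{n^\ell}+O(n^{-\ell-1})\nonumber\\
&=-\ell^2n^{-\ell}+O(n^{-\ell-1}).\label{soft}
\end{align}
For $J\le\ell-2$ we insert (\ref{T}) into (\ref{minus}), and we do the same in
(\ref{minus0}). Uniformly in $\ell\ge3$ this gives
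\begin{align}
\cL_{-\ell}^{(J)}&=n^2\ell(t_J-t_{\ell-1})-n(R_J+\ell v_J)(t_J-t_{J+\ell})
+O(n^2t_0v_{\ell-1}),\label{stiff}\\
\cL_{-\ell}^{(0)}&=nR_0(t_0-t_\ell)
+n^2\ell\big(t_{\ell-1}-(1-\pi_0)t_0-\pi_0t_\ell\big)
+O(n^2t_0v_{\ell-1}).\label{stiff0}
\end{align}
For $\ell=3$ the error in (\ref{stiff}) is in fact $O(n^{-3})$. Indeed, its
leading part is $T_2v_2-T_3M_2-Y_2$, and by (\ref{G}) both $T_2v_2$ and
$T_3M_2+Y_2$ equal $n^{-1}v_2(1+O(n^{-1}))$. For $\ell=3,4,5$ we therefore have
\begin{align*}
\cL_{-\ell}^{(J)}&=\ell^2(\ell-1-J)n^{1-\ell}-\ell^2n^{-\ell}R_J+O(n^{-\ell}),
\qquad J\le\ell-2,\\
\cL_{-\ell}^{(0)}&=R_0\big(\ell^2n^{-\ell}+O(n^{-\ell-1})\big).
\end{align*}
When these and (\ref{soft}) are added with the weights $\kappa_J$, the multiples
of $\ell^2n^{-\ell}$ cancel because $\kappa_0R_0=\sum\sigma_J$. What remains is
\[
\cL_{-\ell}=\ell^2\kappa_{\ell-2}n^{1-\ell}+O(n^{-4})
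=\frac{\ell^2\sigma_{\ell-2}}{4(\ell-2)!}\,n^{-3}+O(n^{-4}).
\]
This completes the second row of the table.

For $6\le\ell<n/2$ we use $t_4\ge t_0/16$ together with
\[
t_J-t_{\ell-1}\ge\frac{t_J\ell}{n+J+1},\qquad
t_J-t_{J+\ell}\le\frac{t_J\ell^2}{n}.
\]
Eqs.\ (\ref{stiff}) and (\ref{stiff0}) then give
$\cL_{-\ell}^{(4)}\ge n\ell^2t_0/C$, $\cL_{-\ell}^{(J)}\ge-Cn\ell^2t_0$ for
$J=1,2,3$, and $\cL_{-\ell}^{(0)}\ge-Cn^2\ell t_0$. Since $\kappa_J$ is of order
$n^{J-2}$, the term $J=4$ dominates. This proves the second bound in
(\ref{large}).

\medskip\noindent
{\it The coefficients $\cS_l$, $l\ge2$.} Here $k=j+l$ again, and $D'_k=M_kd'_k$
with $d'_k=n+l-v_k-v_{j+1}$. The first part of (\ref{S}) equals
\[
\sum_i(c_i-c_{i-1})R_i\,(n+l-v_{i-l}-v_{i+l}).
\]
We may drop the constant $l$ in the bracket, because (\ref{crit}) vanishes, and
we define $\cS_l^{(J)}$ after doing so. Expanding the product $d_jd'_k$ with the
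help of (\ref{ids}), one finds for $j\ge-1$
\[
M_kd_jd'_k=\Phi_k-\Phi_{k+1}+M_k(lM_k+v_kv_{k+1}),\qquad
\Phi_k=R_k(n-v_{k-l})-l^2v_k .
\]
With $k_0=\max(J,l-1)$ it follows that
\begin{align}
\cS_l^{(J)}&=l^2v_{k_0}+\Phi_{J+l}-R_Jv_{J+l}
-\sum_{k=k_0}^{J+l-1}M_k\Big(lM_k+v_kv_{k+1}+\frac{M_kd_jd'_k}{M_j-M_k}\Big),
\label{SJ}\\
\cS_l^{(0)}&=R_0v_l-\frac{uM_{l-1}w_l(u+l-v_{l-1})}{u-M_{l-1}} .\label{S0}
\end{align}

For $l=2$ we have $\Phi_{J+2}\sim(J+1)(J+2)v_J$. The term $k=J$ of the sum is
$J(J-1)v_J+O(v_J/n)$; for $J=1$ its two leading parts cancel. The other terms are
$O(v_J/n)$. Hence $\cS_2^{(J)}\sim(4J+6)v_J$, while $\cS_2^{(0)}\sim-2R_0/n$.
This gives
\[
n\cS_2\to\sum_J\sigma_J(4J+4)=124 .
\]
For $l=3,4,5$, everything in (\ref{SJ}) except the first term is $O(v_J/n)$, and
$\cS_l^{(0)}=O(1)$. Hence $n\cS_l\to l^2\sum_{J\ge l-1}\sigma_J$, which completes
the table.

For $l\ge6$ we use $v_{i+1}\le C(i+1)v_i/n$. The sum in (\ref{SJ}) has at most
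five terms, and $M_k|d_jd'_k|/(M_j-M_k)\le Cn^2v_5/M_3\le C$ in each of them.
Thus $|\cS_l^{(J)}|\le Cl^2v_{l-1}$ and $|\cS_l^{(0)}|\le Cn^2v_{l-1}$, so
$|\cS_l|\le Cn^2l^2v_{l-1}$. Finally,
\[
v_{l-1}\le Cn\binom n{l-1}^{-1}\le\frac{Cn^2}{l}\binom nl^{-1},
\]
and the last bound in (\ref{large}) follows. \hfill$\Box$

\section{Existence at finite $\theta$}

We fix $n$ as in Proposition 2 and return to the exact values of $M_k$ and $c_k$.
Constants may now depend on $n$. Let
\[
\chi_*=\sum_{k\in\mathbb Z_n}(1+c_k)|e_k\rangle\langle e_k| .
\]
By (\ref{gamma}), $\chi_*$ has five simple positive eigenvalues and a larger one
of multiplicity $n-5$. Let $\cB_r$ be the set of operators $\chi$ which are
unitarily equivalent to $\chi_*$, satisfy $\|\chi-\chi_*\|_2\le r$, and have a
range projection $P$ with $K(P)\le4(n+1)$.

\medskip\noindent
{\bf Lemma 4.} {\it For sufficiently small $r$ the set $\cB_r$ is compact in the
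Hilbert--Schmidt norm, and its elements have the following properties.
\begin{itemize}
\item[(i)] $\|aP\|\le C$, and $A$ has $n$ distinct eigenvalues on the range of $P$.
\item[(ii)] $\|B^*e\|^2\ge M_3/2$ for each unit eigenvector $e$ belonging to a
simple eigenvalue of $\chi$.
\item[(iii)] There is $\eta_0>0$, independent of $\chi$, such that if
$0<\eta<\eta_0$ and $K(P+\eta\chi)\le K(P_*+\eta\chi_*)$, then the distance from
$\chi$ to $\cG\chi_*$ is less than $r/2$.
\end{itemize}}

\noindent
{\bf Proof.} For small $r$ we have $\|P-P_*\|\le1/2$. Every unit vector in the
range of $P$ is then of the form $P\psi$, with $\psi$ in the range of $P_*$ and
$\|\psi\|\le2$. The identity $aP\psi=[a,P]\psi+Pa\psi$ shows that
$\|aP\|\le C$. Since $a^*a$ has compact resolvent and $K$ is lower
semicontinuous, $\cB_r$ is compact.

Along a convergent sequence in $\cB_r$ the operators $aP$ and $a^*P$ converge
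weakly. Hence $A$ is continuous on $\cB_r$, while $\|F\|_2$, $\|B^*e\|$ and
$\Tr\chi BB^*$ are lower semicontinuous. At $\chi_*$ we have
$\|B^*e_k\|^2=M_k\ge M_3$ for the five vectors in question. This proves (i) and
(ii) for small $r$. We also take $r$ so small that the eigenvalues of $A$ lie in
the neighbourhood of $z_*$ provided by Proposition 2.

From $[a,P]=F-B$ and (\ref{bps}) we get
\[
K(P+\eta\chi)=n+2\|F\|_2^2+2\eta\Tr\chi(BB^*+F^*F)+\eta^2K(\chi).
\]
The inequality in (iii) therefore implies
\[
\eta^{-1}\|F\|_2^2+\Tr\chi BB^*\le n+\Psi(z_*)+\tfrac12\eta K(\chi_*).
\]
Suppose that (iii) fails along a sequence $\eta\to0$. There is then a limit point
$\chi\in\cB_r$, not in $\cG\chi_*$, with $F=0$ and $\Tr\chi M\le n+\Psi(z_*)$.
Its range projection is $P(z)$ for some $z$ near $z_*$. The rearrangement
inequality for traces gives $\Tr\chi M\ge n+\Psi(z)$. Equality holds only if
$\chi$ acts as $1+\gamma_i$ on the eigenvector of $M$ belonging to $\mu_i$, for
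each $i$. By Proposition 2 we must have equality and $z\in\cG z_*$. Hence
$\chi\in\cG\chi_*$, which is a contradiction. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem 1.} Fix $r$ as in Lemma 4. Let $\eta<\eta_0$ be small, and
put
\[
\vp_*=P_*+\eta\chi_*,\qquad s_i=1+\eta(1+\gamma_i),\qquad s=1+\eta(1+\gamma_6).
\]
We may assume that $K(\vp_*)\le n+1$ and $s<3/2$. The only local minima of the
potential (\ref{pot}) are at $0$ and $s$, and both are nondegenerate. The
coefficient of $\ve$ in $V_\ve(s)$ is $s^3(3/2-s)/12>0$, and
\[
V_0(s)\to\int_0^1x\Big(\frac34-x\Big)(1-x)^{11}dx>0\qquad\mbox{as }\eta\to0 .
\]
Thus $V_\ve$ is admissible for small $\eta$.

Choose $0<\delta\le\min(\eta,1/4)$ so that the intervals
\[
I_0=[-\delta,\delta],\qquad I_i=[s_i-\delta,s_i]\ \ (1\le i\le5),\qquad
I_6=[s-\delta,s+\delta]
\]
are disjoint and every $V_\ve$ is convex on $I_0$. Consider operators
$\vp\in\cH$ with one eigenvalue in each of $I_1,\dots,I_5$, with $n-5$
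eigenvalues in $I_6$, and with the rest of the spectrum in $I_0$. Let
$\chi(\vp)$ be obtained from $\vp$ by replacing the eigenvalues in $I_i$ by
$1+\gamma_i$ for $i\ge1$, and those in $I_0$ by $0$. Let $\cU$ be the set of such
$\vp$ with $\|\chi(\vp)-\chi_*\|_2\le r$. We shall minimize $S$ over $\cU$ and
show that none of the constraints is active.

On $I_0,I_1,\dots,I_6$ the potential $V_0$ attains its minimum only at
$0,s_1,\dots,s_5,s$, respectively. The difference $V_\ve-V_0$ is minimal at the
same points. If $\vp\in\cU$ and $S(\vp)\le S(\vp_*)$, it follows that
\begin{equation}\label{apriori}
K(\vp)\le K(\vp_*),\qquad 0\le\Tr V_0(\vp)-\Tr V_0(\vp_*)\le(n+1)/\theta .
\end{equation}
The range projection $P$ of $\chi(\vp)$ is a function of $\vp$ with Lipschitz
constant $2$. Such a function has the same Lipschitz constant in the
Hilbert--Schmidt norm. Applying this to translates of $\vp$ gives
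$K(P)\le4K(\vp)$, so $\chi(\vp)\in\cB_r$.

By (\ref{apriori}) a minimizing sequence is bounded in $\cH$, and we may assume
that it converges weakly. By Lemma 4 we may also assume that $\chi(\vp)$
converges in norm. Then $\vp P$ converges in norm, and the limit of the sequence
lies in $\cU$. The kinetic energy is weakly lower semicontinuous. So is the
potential energy of $\vp(1-P)$, since $V_\ve$ is convex on $I_0$. Hence $S$ has a
minimizer $\vp$ in $\cU$.

The second inequality in (\ref{apriori}) shows that
$\|\vp-P-\eta\chi(\vp)\|_2\to0$ as $\theta\to\infty$, uniformly in $\ve$. Every
limit point of the minimizers thus has the form $P+\eta\chi$ with
$\chi\in\cB_r$ and $K(P+\eta\chi)\le K(\vp_*)$. By Lemma 4(iii) there is a
$\theta_0$ such that, for $\theta\ge\theta_0$, the distance from $\chi(\vp)$ to
$\cG\chi_*$ is less than $r$. After acting with an element of $\cG$ we have a
minimizer with $\|\chi(\vp)-\chi_*\|_2<r$. If $\theta_0$ is large, no eigenvalue
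of $\vp$ lies at an endpoint of one of the intervals, except possibly at
$s_1,\dots,s_5$.

Suppose that $\vp e=s_ie$ with $\|e\|=1$. Then
$\vp-\tau|e\rangle\langle e|\in\cU$ for small $\tau>0$, and
\[
\frac{d}{d\tau}S(\vp-\tau|e\rangle\langle e|)\Big|_{\tau=0}
=-2\langle ae,(s_i-\vp)ae\rangle-2\langle a^*e,(s_i-\vp)a^*e\rangle
-\theta V_\ve'(s_i).
\]
We have $s_i-\vp\ge\frac12(1-P)-C\eta P$ and $|V_\ve'(s_i)|\le C\ve$. By
Lemma 4(i) and (ii) the derivative is at most
\[
-\tfrac12M_3+C\eta+C\ve\theta ,
\]
with $C$ independent of $\eta$, $\ve$ and $\theta$. This is negative if $\eta$
was chosen small enough and $\ve\theta\le\ve_0$ with $\ve_0$ small, which
contradicts minimality. Thus $\vp$ is an interior point of $\cU$, and hence a
local minimum of $S$ on $\cH$. Taking $r$ and $\eta$ small and $\theta_0$ large
ensures that $\|\vp-P_*\|_2<r_0$.

Finally, suppose that $\vp$ is rotationally invariant about $\zeta$. Then the
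range of $P$ is spanned by eigenvectors of $(a-\zeta)^*(a-\zeta)$, so $A-\zeta$
is nilpotent on it. This contradicts Lemma 4(i) and completes the proof.
\hfill$\Box$

\section{Discussion}

Theorem 1 is consistent with \cite{dj}, since the polygon is an isolated minimum
of $\Psi$ up to Euclidean motions. It is also consistent with the attraction
found in \cite{ghs,hlru}. For coincident solitons $M$ has rank one and $\Psi$
vanishes, so the polygon is only a local minimum. The constituents overlap
strongly: the radius of the polygon is asymptotic to $\sqrt{n/e}$, and the field
resembles a disc with a small hole at its centre.

Our potentials are specially chosen, because the points $s_i$ are what produces
the weights in $\Psi$, and we have not determined how large $n$ must be. We do
not know whether a fixed potential with only three critical points, such as a
quartic one, has stable solitons without rotational symmetry at arbitrarily large
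$\theta$. The existence of stable solutions consisting of well separated lumps is
also left open.

\end{document}
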